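\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfsw}{\mathbf{bfsw}}
\newcommand{\bw}{\mathbf{bw}}

\title{Bandwidth vs BFS Width by the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short counting proof of the theorem of Eppstein, Goodrich, and Liu that, for constant $k$, every breadth-first layer of an $n$-vertex graph of bandwidth $k$ has $O(\log^{k-1} n)$ vertices. We cut the layout into buckets of $k$ vertices, label each bucket that meets the layer by at most $k-1$ rounded distances, and show that a label can recur only a bounded number of times. The proof leaves the graph and its layout unchanged and uses no induction on bandwidth. We also simplify the accompanying lower bound by building the trees inside a grid with $k$ rows. This reduces their bandwidth from a function of $k$ to at most $k$, so the exponent $k-1$ is exact, both for BFS width and for the worst case of the Cuthill--McKee algorithm.
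\end{abstract}

\section{Introduction}

Listing the vertices of a graph in breadth-first order is one of the oldest ways to seek a layout of low bandwidth. It is the basis of the Cuthill--McKee algorithm~\cite{CM} for reordering sparse symmetric matrices, and of its reversed form~\cite{GL}. The quality of such a layout depends on the size of the largest breadth-first layer. Eppstein, Goodrich, and Liu~\cite{EGL} called this size, maximized over all roots, the \emph{BFS width}. Their main theorem is that graphs of constant bandwidth $k$ have BFS width $O(\log^{k-1} n)$.

In this paper, we prove this theorem by a direct count, which also explains the exponent. In a group of $k$ consecutive vertices, one of which lies in the layer being counted, there are $k-1$ other vertices. Each of these lies at one of about $\log n$ scales of distance from that layer. We show that these scales determine the group, up to a bounded number of choices. We first review the earlier arguments and then describe our results.

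\paragraph*{Upper Bounds}
The proof in~\cite{EGL} is an induction on bandwidth. It prunes a BFS tree, and then reflects parts of the layout until both extreme vertices are leaves. The paths from the root to these leaves are the spines. One lemma shows that $O(\log n)$ subtrees hang from the spines. A second shows that deleting the spines lowers the bandwidth. A degree bound controls the number of resulting components, and induction is applied to each. Babu, Jacob, Kumar, and Sandeep~\cite{BJKS} recently proved a related packing bound for trees of bounded bandwidth, also by deleting vertices to lower the bandwidth and applying induction. For the larger class of graphs of bounded cutwidth, Kaudan and Nayyeri~\cite{KN} gave tight sublinear bounds on BFS width.

We keep two ideas from~\cite{EGL}: distances to the layer should be grouped by powers of two, and a path cannot jump over $k$ consecutive positions. We need no pruning, reflections, spines, degree bound, or induction on bandwidth. Our argument has a single lemma, which follows one shortest path at a time.

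\paragraph*{Lower Bounds}
As noted in~\cite{EGL}, Turner~\cite{Turner} gave a logarithmic lower bound for the Cuthill--McKee algorithm at bandwidth two. For each $k$, Eppstein, Goodrich, and Liu constructed trees of BFS width $\Omega(\log^{k-1} n)$ whose bandwidth is bounded by some function of $k$. They attach smaller trees of geometrically growing heights to a path, and analyze an interleaved layout by recurrences for its size, bandwidth, and width. Our trees are a variant of theirs. Drawing them in a grid makes the size and bandwidth bounds immediate, and the width follows from Pascal's rule.

\medskip
For every constant $k\ge 1$, we prove the following:
\begin{itemize}
\item Every $n$-vertex graph of bandwidth at most $k$ has BFS width $O(\log^{k-1} n)$. The bound has explicit constants and holds under a weaker hypothesis than bandwidth $k$ (Theorem~\ref{thm:upper}).
\item For every $n\ge 2k$, some $n$-vertex tree of bandwidth at most $k$ has a layer of size $\Omega(\log^{k-1} n)$ from every root (Theorem~\ref{thm:lower}).
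\end{itemize}
These statements contain both main technical theorems of~\cite{EGL}. Their proofs are self-contained and independent of each other.

\section{Preliminaries}

Graphs are finite, connected, undirected, and unweighted, and $d(u,v)$ denotes shortest-path distance. Logarithms are base $2$. Constants in asymptotic notation may depend on $k$ only.

A \emph{linear layout} of an $n$-vertex graph $G$ assigns its vertices to the positions $1,\dots,n$ bijectively. The \emph{length} of an edge is the difference between the positions of its endpoints. The \emph{bandwidth} $\bw(G)$ is the least $k$ for which some layout has no edge longer than $k$.

\begin{definition}[BFS width~\cite{EGL}]
For a root $r$, the \emph{layer} $L_i(r)$ is the set of vertices at distance $i$ from $r$. We write
\[
\bfsw(G,r)=\max_i |L_i(r)|,\qquad
\bfsw(G)=\max_r \bfsw(G,r),\qquad
\bfsw_{\min}(G)=\min_r \bfsw(G,r).
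\]
\end{definition}

We will use a layout only through the following standard coarsening; see, e.g.,~\cite{FT,HW}.

\begin{definition}[Path-partition]
A \emph{path-partition of width $k$} divides the vertices of $G$ into \emph{buckets} $B_1,B_2,\dots$, each with at most $k$ vertices, so that every edge lies within one bucket or joins two consecutive buckets.
\end{definition}

If $\bw(G)\le k$, then $G$ has a path-partition of width $k$: take an optimal layout, and put the vertex in position $p$ into bucket $B_{\lceil p/k\rceil}$.

The same quantity will appear in both of our bounds. Let
\[
w(k,j)=\sum_{i=0}^{k-1}\binom{j}{i}
\]
be the number of subsets of a $j$-element set that have fewer than $k$ elements. For constant $k$, we have $w(k,j)=\Theta(j^{k-1})$ as $j\to\infty$.

\section{Trees of Bandwidth $k$ and Polylogarithmic BFS Width}

In this section, we prove the lower bound. Every subgraph of a grid with $k$ rows has bandwidth at most $k$. Indeed, listing the grid column by column, each from top to bottom, gives every edge length $1$ or $k$, and omitting vertices cannot lengthen an edge. So it suffices to find a subtree of such a grid with many vertices at the same depth. See Figure~\ref{fig:tree}.

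\begin{figure}[hbt]
\centering
\begin{minipage}{0.42\linewidth}
\begin{verbatim}
0 - 1 - 2 - 3 - 4 - 5 - 6 - 7
            |       |   |
7 - 6 - 5 - 4   7 - 6   7
    |   |           |
    7   6 - 7       7
\end{verbatim}
\end{minipage}
\caption{The tree $T_{3,3}$ in the $3\times 8$ grid, with each vertex labeled by its depth. There are $w(3,3)=7$ vertices at depth $7$.}
\label{fig:tree}
\end{figure}

\begin{lemma}\label{lem:grid}
For $k\ge 1$ and $j\ge 0$, the grid with $k$ rows and $2^j$ columns has as a subgraph a binary tree $T_{k,j}$, rooted at the top left corner, with $w(k,j)$ vertices at depth $2^j-1$.
\end{lemma}

\begin{proof}
If $k=1$ or $j=0$, then $w(k,j)=1$ and we take the top row. Otherwise, we use three disjoint pieces:
\begin{itemize}
\item the left half of the top row, a path from the root to a vertex $p$ at depth $2^{j-1}-1$;
\item a copy of $T_{k,j-1}$ in the right half of the grid;
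\item a left-right mirror image of $T_{k-1,j-1}$ in rows $2,\dots,k$ of the left half.
\end{itemize}
The roots of the two smaller trees are immediately to the right of $p$ and immediately below $p$. Make them the children of $p$. This adds $2^{j-1}$ to every depth in the smaller trees, so the number of vertices at depth $2^j-1$ is $w(k,j-1)+w(k-1,j-1)$. By Pascal's rule, this equals $w(k,j)$.
\end{proof}

To defeat every choice of root, we join two mirror copies, as in~\cite{EGL}.

\begin{theorem}[Lower bound on BFS width]\label{thm:lower}
For all $k\ge 1$ and $n\ge 2k$, there is an $n$-vertex tree $T$ of maximum degree at most three with $\bw(T)\le k$ and
\[
\bfsw(T)\;\ge\;\bfsw_{\min}(T)\;\ge\; w\Bigl(k,\Bigl\lfloor\log \frac{n}{2k}\Bigr\rfloor\Bigr)\;=\;\Omega(\log^{k-1} n).
\]
\end{theorem}

\begin{proof}
Let $j=\lfloor\log (n/2k)\rfloor$. Two copies of $T_{k,j}$ have at most $2k\cdot 2^j\le n$ vertices. In a grid with $k$ rows, place a mirror image of $T_{k,j}$ on the left and a copy of $T_{k,j}$ on the right. Join their roots by a path along the top row, with the copies spaced so that the resulting tree $T$ has $n$ vertices. Then $\bw(T)\le k$.

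Any vertex $r$ lies outside one of the two copies, and every path from $r$ into that copy enters at its root. Thus the $w(k,j)$ vertices at depth $2^j-1$ in that copy are equidistant from $r$.
\end{proof}

\section{Polylogarithmic BFS Width by Counting Signatures}

In this section, we prove the upper bound. Fix an $n$-vertex graph $G$, a path-partition $B_1,B_2,\dots$ of width $k$, a root $r$, and a nonempty layer $L=L_H(r)$.

A vertex in an earlier layer $L_{H-t}(r)$, where $t\ge 1$, has \emph{scale} $\lfloor\log t\rfloor$. Vertices in $L$ or in later layers have no scale. The \emph{signature} of a bucket is the set of scales of its vertices. If a bucket meets $L$, then one of its vertices has no scale, so its signature consists of at most $k-1$ numbers from $\{0,1,\dots,\lfloor\log n\rfloor\}$. It remains to show that signatures rarely repeat.

\begin{lemma}\label{lem:repeat}
On each side of the bucket containing $r$ (including that bucket), at most $2(4k)^{k-1}$ buckets meet $L$ and have a given signature $S$.
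\end{lemma}

\begin{proof}
Let $x_0<x_1<\dots<x_M$ be the indices of these buckets. For $1\le m\le M$, let
\[
D(m)=\min_i\,(x_{i+m}-x_i).
\]
Splitting $cm$ consecutive gaps into $c$ runs of $m$ gaps shows that $D(cm)\ge c\,D(m)$ for every positive integer $c\le M/m$.

For each $m$ with $1\le m\le M/2$, we find a scale in $S$ as follows. Choose $(x,y,z)=(x_i,x_{i+m},x_{i+2m})$ with $z-x=D(2m)$. Start at a vertex of $L\cap B_y$ and walk along a shortest path to $r$. The walk cannot skip a bucket, and $r$ is not in a bucket strictly between $B_x$ and $B_z$, so the walk reaches $B_x\cup B_z$. Suppose it first does so after $t_m$ steps. Each step changes the bucket index by at most one, so $t_m\ge\min(y-x,z-y)\ge D(m)\ge 1$. The $t_m$ vertices visited earlier are distinct and lie in buckets strictly between $B_x$ and $B_z$, so $t_m<k(z-x)$. The vertex reached is in layer $L_{H-t_m}(r)$, and its bucket has signature $S$. Thus,
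\[
D(m)\le t_m<k\,D(2m)\qquad\text{and}\qquad \lfloor\log t_m\rfloor\in S .
\]

Now suppose that $M\ge 2(4k)^{k-1}$. Then $t_m$ is defined for the $k$ values $m=1,4k,\dots,(4k)^{k-1}$. Each of these numbers $t_m$ is more than twice the one before, because
\[
t_{4km}\;\ge\; D(4km)\;\ge\; 2k\,D(2m)\;>\;2t_m .
\]
They therefore give $k$ distinct elements of $S$, contradicting $|S|\le k-1$. Hence the number of buckets, $M+1$, is at most $2(4k)^{k-1}$.
\end{proof}

\begin{theorem}[Upper bound on BFS width]\label{thm:upper}
Let $k\ge 1$. If an $n$-vertex graph $G$ has a path-partition of width $k$, and in particular if $\bw(G)\le k$, then
\[
\bfsw(G)\;\le\;(4k)^k\cdot w\bigl(k,\lfloor\log n\rfloor+1\bigr)\;=\;O(\log^{k-1} n).
\]
\end{theorem}

\begin{proof}
The buckets that meet $L$ have at most $w(k,\lfloor\log n\rfloor+1)$ different signatures. By Lemma~\ref{lem:repeat}, each signature occurs in at most $4(4k)^{k-1}$ of these buckets, and each bucket holds at most $k$ vertices. The product of these three numbers bounds $|L|$, and the root and layer were arbitrary.
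\end{proof}

\section{Applications}

Theorem~\ref{thm:upper} supplies the bound behind the applications in~\cite{EGL} to matrix reordering, graph reconstruction, and arc diagrams. In this section, we record two consequences that are sharper than the statements given there.

\subsection{Matrix Reordering}

The bandwidth of a symmetric matrix is the bandwidth of the corresponding layout of its graph of nonzeros. The Cuthill--McKee algorithm chooses a root and lists this graph layer by layer; the reverse algorithm lists it in the opposite order. Our two bounds determine their worst case up to a factor depending only on $k$.

\begin{theorem}
Fix $k\ge 1$. On $n$-vertex graphs of bandwidth at most $k$, the Cuthill--McKee and reverse Cuthill--McKee algorithms produce layouts of worst-case bandwidth $\Theta(\log^{k-1} n)$, however the root is chosen.
\end{theorem}

\begin{proof}
Let $n\ge 2$, let $r$ be the root, and let $W=\bfsw(G,r)$. As observed in~\cite{EGL}, the resulting bandwidth is between $W$ and $2W-1$. For the upper estimate, each edge lies within two consecutive layers. For the lower estimate, take a layer $L_i(r)$ of size $W$ with $i\ge 1$. Its vertex placed farthest from $L_{i-1}(r)$ has a neighbor in $L_{i-1}(r)$, at least $W$ positions away. Now apply Theorems~\ref{thm:lower} and~\ref{thm:upper}.
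\end{proof}

\subsection{Changing the Root}

The layers from any one root form a path-partition. Theorem~\ref{thm:upper} therefore limits how much worse a second root can be.

\begin{corollary}
For constant $k$, if an $n$-vertex graph $G$ has $\bfsw_{\min}(G)\le k$, then $\bfsw(G)=O(\log^{k-1} n)$.
\end{corollary}

Passing through the inequality $\bw(G)\le 2k-1$ and the bound for bandwidth would give only the exponent $2k-2$.

\end{document}
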